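\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cvgd}{\stackrel{d}{\to}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\hook}{\operatorname{hook}}

\title{A Short Proof of the Local Limit Theorem\\ for Random Sorting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sorting network reverses the list $12\cdots n$ using as few adjacent swaps as possible. Angel, Dauvergne, Holroyd and Vir\'ag proved that a uniform sorting network has a local limit at every bulk location. Up to a time change the limit does not depend on the location. It is stationary and mixing of all orders in space, and has stationary increments in time.

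We give a short proof of this theorem and of its counterpart for staircase Young tableaux. We read a tableau as a word in which distant letters commute. Local statistics then expand into a series whose terms are computed by the hook formula. Convergence and mixing both follow by taking limits term by term.
\end{abstract}

\noindent\textit{Keywords:} Random sorting network; local limit; Young tableau; hook formula; commutator expansion

\section{Introduction}

Let $\pi_i$ be the transposition $(i,i+1)$ in the symmetric group $S_n$. Writing the reverse permutation $\rev_n=n\cdots21$ as a product of these generators takes at least $N=\binom n2$ factors. A \textbf{sorting network} is a factorization $\rev_n=\pi_{i_1}\cdots\pi_{i_N}$ of this minimal length. Its partial products $\sigma_j=\pi_{i_1}\cdots\pi_{i_j}$ form a geodesic in the Cayley graph. We regard $\sigma_j(x)$ as the label of the particle at position $x$ after $j$ swaps.

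Sorting networks were counted by \citet{S}, and \citet{EG} put them in bijection with standard Young tableaux of staircase shape. The uniform measure on sorting networks was first studied by \citet{AHRV}, whose conjectures on the global limit were proved by \citet{D}. The local limit in the bulk was found independently by \citet*{ADHV} and by \citet{GR}. For other local results, see \citet{AGH} and \citet{GX}. The purpose of this paper is to give a simpler proof of the two main theorems of \citet{ADHV}.

\subsection{The Limit Theorem for Sorting Networks}

\begin{definition}
A \textbf{swap function} is a map $U:\Z\times[0,\infty)\to\Z$ such that:
\begin{enumerate}
\item[(i)] every path $U(x,\cdot)$ is cadlag;
\item[(ii)] every $U(\cdot,t)$ is a permutation of $\Z$;
\item[(iii)] the trajectories $H_x$, given by $U(H_x(t),t)=x$, are cadlag with jumps $\pm1$;
\item[(iv)] for $t>0$, we have $U(x,t-)=U(x+1,t)$ exactly when $U(x+1,t-)=U(x,t)$.
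\end{enumerate}
\end{definition}

Swap functions converge if all the paths $U(x,\cdot)$ and $H_x$ converge in the Skorokhod topology. A \textbf{swap process} is a random swap function. The spatial shift is $(\tau U)(x,t)=U(x-1,t)+1$. A $\tau$-stationary process is \textbf{mixing of all orders} if, for all Borel sets $A_1,\dots,A_\nu$,
\[
\PP(\tau^{m_i}U\in A_i\text{ for all }i)\to\prod_i\PP(U\in A_i)
\qquad\text{as }\min_{i\ne j}|m_i-m_j|\to\infty .
\]
We let $\sigma_j$ fix the integers outside $\{1,\dots,n\}$, and put $\sigma_j=\sigma_N$ for $j>N$.

\begin{main}\label{T:main}
There is a swap process $U$ with the following property. Let $u\in(-1,1)$, let $k_n$ be integers with $k_n/n\to(1+u)/2$, and let $\sigma^n$ be a uniform $n$-element sorting network. Then the processes
\[
U_n(x,t)=\sigma^n_{\lfloor nt/\sqrt{1-u^2}\rfloor}(k_n+x)-k_n
\]
converge in distribution to $U$. The process $U$ is stationary and mixing of all orders under the spatial shift. For each $s\ge0$, the process $(U(\cdot,s)^{-1}U(\cdot,s+t))_{t\ge0}$ is distributed as $U$.
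\end{main}

\subsection{The Limit Theorem for Young Tableaux}

We use the coordinates of \citet{ADHV}. Let $\HH$ be the set of $(x,y)\in\Z^2$ with $y\ge1$ and $x+y$ even. We call $(x,y)$ the \textbf{square} in column $x$ at height $y$, and give $\HH$ the partial order generated by $(x,y)<(x\pm1,y+1)$. For $c+n$ odd, the \textbf{staircase} with center $c$ is
\[
T(c,n)=\{(x,y)\in\HH:|x-c|\le n-1-y\}.
\]
It is the image of the Young diagram $\delta=(n-1,\dots,1)$ under $(i,j)\mapsto(c-i+j,\,n+1-i-j)$. A \textbf{tableau} on $T(c,n)$ is an increasing bijection $G:T(c,n)\to\{1,\dots,N\}$, extended by $\infty$ to the rest of $\HH$. It records an order in which $\delta$ can be dismantled one corner at a time.

\begin{main}\label{T:YT}
There is a random function $F:\HH\to(0,\infty)$ with the following property. If $c_n/n\to u\in(-1,1)$ and $G_n$ is a uniform tableau on $T(c_n,n)$, then
\[
\frac{G_n}{n}\cvgd\frac{F}{\sqrt{1-u^2}}
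\]
in the product topology. The function $F$ is stationary and mixing of all orders under translation by $(2,0)$.
\end{main}

\subsection*{Overview}

List the columns of the entries $1,2,\dots,N$ of a tableau to form a word. In Section~\ref{S:hook} we compute the probability that this word has a given prefix. The asymptotics of that probability already contain the factor $\sqrt{1-u^2}$.

The difficulty is that a local event involves a prefix with order $n$ letters, most of them far from the window of interest. In Section~\ref{S:conv} we cancel the distant letters by commuting them to the end of the prefix. What remains is a series of prefix probabilities, dominated uniformly in $n$. Its limit is formula \eqref{E:series}.

In Section~\ref{S:reg} we read off stationarity and mixing from this formula. It also shows that the probability that a column is untouched at time $t$ is an entire function of $t$. Being monotone, this probability cannot vanish. Untouched columns then cut the Edelman--Greene algorithm into finite pieces, and Theorem~\ref{T:main} follows in Section~\ref{S:networks}.

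\begin{remark}
We know of two earlier proofs of the local limit. \citet{ADHV} use stochastic domination between Poissonized growth processes. They obtain regularity from a cylindrical process and a further coupling, and treat $u\ne0$ by a separate comparison with the semicircle law. \citet{GR} derive a determinantal kernel for Poissonized tableaux from a formula of Petrov, and find the asymptotics of a double contour integral. The present proof needs none of these steps. It does not give the random matrix description of the limit found by Gorin and Rahman.

The passage from tableaux to networks by cutting at untouched columns is taken from those two papers. The count in Lemma~\ref{L:count} is the one behind the theorem of \citet{A} that the time evolution of a quantum spin chain is entire. See \citet{B} and \citet{AD} for versions close to ours. Words modulo commutation go back to \citet{CF}. Lagrange interpolation, as in Lemma~\ref{L:prefix}, is a standard tool for noncolliding walks; see for example \citet{E}. Our contribution is to apply the commutator expansion to prefix probabilities of tableaux.
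\end{remark}

\section{The Hook Formula, the Edelman--Greene Bijection and Tableau Words}\label{S:hook}

We recall two classical results, and use the first to compute prefix probabilities.

\paragraph{The hook formula.}
Let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$, which is also the number of ways to dismantle $\lambda$. For a cell $z\in\lambda$, let $\hook(z)$ count $z$ together with the later cells in its row and in its column. Write $\Delta(\ell)=\prod_{i<j}(\ell_i-\ell_j)$.

\begin{theorem}[Frobenius; \citealp{FRT}]
If $\lambda$ has at most $n$ rows and $\ell_i=\lambda_i+n-i$ for $1\le i\le n$, then
\begin{equation}\label{E:hook}
\frac{f^\lambda}{|\lambda|!}=\frac{\Delta(\ell)}{\prod_i\ell_i!}=\prod_{z\in\lambda}\frac1{\hook(z)}.
\end{equation}
\end{theorem}

\paragraph{The Edelman--Greene bijection.}
A \textbf{partial tableau} is a non-decreasing map $G:\HH\to(0,\infty]$ with finitely many finite entries, all distinct. The \textbf{sliding algorithm} repeats the following round until no finite entry is left.
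\begin{description}
\item[Step 1:] The smallest entry $t$ lies in some square $(x,1)$. Output $(x,t)$ and erase the entry, leaving a hole.
\item[Step 2:] Of the two entries diagonally above the hole, move the smaller into the hole. Repeat with the new hole until both entries above it are infinite, and then fill it with $\infty$.
\end{description}
Each round produces another partial tableau.

\begin{theorem}[\citealp{EG}]\label{T:EG}
For a tableau $G$ on $T(c,n)$, let $(x_1,1),\dots,(x_N,N)$ be the output and put $i_j=(x_j-c+n)/2$. Then $G\mapsto(i_1,\dots,i_N)$ is a bijection from tableaux on $T(c,n)$ to $n$-element sorting networks.
\end{theorem}

\subsection{Tableau words}

Until Section~\ref{S:networks}, fix $c=c_n$ with $c_n/n\to u\in(-1,1)$, let $G_n$ be a uniform tableau on $T(c,n)$, and put
\[
r=r_n=n/\sqrt{1-u^2}.
\]
Let $X_j$ be the column of $\HH$ that contains the entry $j$ of $G_n$. We write the word with letters $x_1,\dots,x_k\in\Z$ as $w=e_{x_1}\cdots e_{x_k}$, and its length as $|w|$. The \textbf{prefix probability} of $w$ is
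\[
\phi_n(w)=\PP(X_1=x_1,\dots,X_k=x_k),
\]
with $\phi_n(w)=0$ if $k>N$.

To compute it, place a stone on each odd integer, and let the letter $x$ move a stone from $x$ to $x-1$. Read $w$ from left to right, and call it \textbf{legal} if every move goes from an occupied site to an empty one. For legal $w$, let $P$ be the set of even sites that end up occupied and $Q$ the set of odd sites that end up empty. Then $|P|=|Q|\le|w|$. Define
\[
d(w)=\left|\det\Big[\frac1{p-q}\Big]_{p\in P,\,q\in Q}\right|,
\]
where the empty determinant is $1$. For illegal $w$ put $d(w)=0$. Finally, let $W(m)=m!!/(m-1)!!$ and
\[
\gamma_n(x)=W(n-1+x-c)\,W(n-1-x+c)\quad\text{for }|x-c|\le n-2,
\]
with $\gamma_n(x)=0$ for other $x$.

\begin{lemma}\label{L:prefix}
If $w=e_{x_1}\cdots e_{x_k}$ and $k\le N$, then
\[
\phi_n(w)=\frac{(N-k)!}{N!}\,d(w)\prod_{j=1}^k\gamma_n(x_j).
\]
\end{lemma}

\begin{proof}
We may assume that $|x_j-c|\le n-2$ for all $j$, since otherwise both sides vanish. Use the coordinate $s=x-c+n$, which does not change the differences $p-q$. Encode a diagram $\lambda\subset\delta$ by stones at the sites $\ell_i=\lambda_i+n-i$. The stones of $\delta$ are at $\ell^0=(2n-2,\dots,2,0)$. Removing a corner in column $x$ is the same as moving a stone from $s$ to an empty site $s-1$. So $\phi_n(w)=0$ for illegal $w$. For legal $w$ we have $\phi_n(w)=f^\lambda/f^\delta$, where $\lambda$ is the diagram left by $w$.

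Let $\Lambda_q$ be the polynomial of degree $n-1$ that equals $1$ at the point $q$ of $\ell^0$ and vanishes at the other points of $\ell^0$. Changing basis in the Vandermonde determinant gives
\[
\Delta(\ell)/\Delta(\ell^0)=\det\big[\Lambda_{\ell^0_j}(\ell_i)\big]_{i,j=1}^n.
\]
Rows with $\ell_i\in\ell^0$ are coordinate vectors, so up to sign this is the minor indexed by $P\times Q$. For $0\le s\le2n-2$, put
\[
\omega(s)=\prod_{q\in\ell^0,\ q\ne s}|s-q|=s!!\,(2n-2-s)!!.
\]
Then $\Lambda_q(p)=\pm\omega(p)/\big(\omega(q)(p-q)\big)$, where the sign is a function of $p$ times a function of $q$. By \eqref{E:hook},
\[
\frac{f^\lambda/(N-k)!}{f^\delta/N!}
=d(w)\prod_{i=1}^n\frac{\omega(\ell_i)/\ell_i!}{\omega(\ell_i^0)/\ell_i^0!}.
\]
A move from $s$ to $s-1$ multiplies the last product by $s\,\omega(s-1)/\omega(s)=W(s-1)W(2n-1-s)$, which is $\gamma_n(x)$.
\end{proof}

Let $\tau$ act on words by adding $2$ to each letter. Define
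\[
\rho(w)=d(w)\,(4/\pi)^{\#\{\text{odd letters of }w\}}\,\pi^{\#\{\text{even letters of }w\}},
\]
counting letters with multiplicity. Note that $\rho$ does not depend on $u$, and that $\rho(\tau w)=\rho(w)$.

\begin{corollary}\label{C:prefix}
\begin{enumerate}
\item[(a)] There is a constant $K=K(u)$ such that $\phi_n(w)\le(K/r)^{|w|}$ whenever $|w|\le N/2$.
\item[(b)] For each word $w$, we have $r^{|w|}\phi_n(w)\to\rho(w)$ as $n\to\infty$.
\item[(c)] For words $w_1,\dots,w_\nu$, we have $\rho\big((\tau^{m_1}w_1)\cdots(\tau^{m_\nu}w_\nu)\big)\to\prod_i\rho(w_i)$ as $\min_{i\ne j}|m_i-m_j|\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Wallis' formula, $W(m)^2/m$ tends to $2/\pi$ along odd $m$ and to $\pi/2$ along even $m$. Both $n-1\pm(x-c)$ have the parity of $x$. Hence $r\gamma_n(x)/N$ tends to $4/\pi$ for fixed odd $x$, and to $\pi$ for fixed even $x$. This gives (b).

Wallis' formula also shows that $\gamma_n(x)\le Cn$ for all $x$, with $C$ absolute. Each row of the matrix defining $d(w)$ has squared norm at most $\sum_{m\in2\Z+1}m^{-2}=\pi^2/4$. So $d(w)\le(\pi/2)^{|w|}$ by Hadamard's inequality. Since $(N-k)!/N!\le(2/N)^k$ for $k\le N/2$, we get (a).

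In (c), the shifted words eventually act on disjoint sets of sites, so their product is legal exactly when each of them is. In that case its matrix has the matrices of the $w_i$ as diagonal blocks, and all other entries tend to $0$.
\end{proof}

\section{Commutators and Convergence}\label{S:conv}

Letters $x,y$ with $|x-y|\ge2$ act on disjoint pairs of sites. Exchanging two such letters that are consecutive in a word therefore preserves $d$, and hence $\rho$ and $\phi_n$. From now on we identify words using the relations
\[
e_xe_y=e_ye_x\qquad\text{for }|x-y|\ge2.
\]
Finite real linear combinations of words form an algebra under concatenation, whose unit $\one$ is the empty word. We extend $\phi_n$, $\rho$ and $\tau$ linearly. For a finitely supported function $h:\Z\to[-1,1]$, define a linear operator on this algebra by
\[
L_hw=\sum_{x\in\Z}(e_xw-we_x)+\sum_{x\in\Z}h(x)\,e_xw.
\]
In the first sum, only those $x$ within distance $1$ of a letter of $w$ contribute. The operator does not depend on $n$.

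\begin{lemma}\label{L:expand}
For $m\le N$ and any such functions $h_1,\dots,h_m$,
\begin{equation}\label{E:expand}
\E\prod_{j=1}^m\big(1+h_j(X_j)\big)
=\sum_{k=0}^m\ \sum_{1\le j_1<\dots<j_k\le m}\phi_n\big(L_{h_{j_1}}\cdots L_{h_{j_k}}\one\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $v,w$ be words with $|v|+|w|<N$. Summing over the next letter gives $\phi_n(vw)=\sum_x\phi_n(vwe_x)$, and so
\begin{equation}\label{E:step}
\sum_x\big(1+h(x)\big)\phi_n(ve_xw)=\phi_n\big(v\,(w+L_hw)\big).
\end{equation}
The left side of \eqref{E:expand} is $\sum_{x_1,\dots,x_m}\phi_n(e_{x_1}\cdots e_{x_m})\prod_j(1+h_j(x_j))$. Use \eqref{E:step} and linearity to sum over $x_m$, then over $x_{m-1}$, and so on. The result is $\phi_n\big((1+L_{h_1})\cdots(1+L_{h_m})\one\big)$. Now multiply out.
\end{proof}

The next lemma controls the terms of this expansion.

\begin{lemma}\label{L:count}
Let $I\subset\Z$ be finite. There are numbers $B_k$, depending only on $|I|$ and $u$, with $\sum_kB_kt^k/k!<\infty$ for all $t>0$, such that for all $h_1,\dots,h_k$ supported in $I$,
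\[
|\phi_n(L_{h_1}\cdots L_{h_k}\one)|\le B_kr^{-k}\quad\text{if }k\le N/2,
\qquad\text{and}\qquad
|\rho(L_{h_1}\cdots L_{h_k}\one)|\le B_k.
\]
Moreover, $L_{h_1}\cdots L_{h_k}\one$ only involves letters within distance $k$ of $I$.
\end{lemma}

\begin{proof}
Apply the operators one at a time. Each step attaches a letter $x$ to the current word, on the left or on the right. For a given $x$, the absolute values of the coefficients sum to at most $3$. Let $S$ consist of $I$ and the letters attached so far. The new letter must lie in $S$ or be adjacent to $S$, which proves the last claim.

Every maximal interval of $S$ meets $I$, so at most $2|I|$ sites outside $S$ are adjacent to it. If $S$ grows at exactly $j$ of the $k$ steps, there are at most $2|I|$ choices of letter at each of those steps, and at most $|I|+j$ at each other step. By Corollary~\ref{C:prefix}(a) and (b), we may therefore take
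\[
B_k=(3K)^k\sum_{j=0}^k\binom kj(2|I|)^j(|I|+j)^{k-j}.
\]
With $z=3Kt$,
\[
\sum_{k\ge0}\frac{B_kt^k}{k!}=\sum_{j\ge0}\frac{(2|I|z)^j}{j!}e^{(|I|+j)z}=\exp\big(|I|z+2|I|ze^z\big)<\infty.\qedhere
\]
\end{proof}

We encode the tableau by the point process
\[
\Pi_n=\{(X_j,j/r):1\le j\le N\}\subset\Z\times[0,\infty).
\]
A \textbf{test function} is a map $h:\Z\times[0,\infty)\to[-1,0]$ that is piecewise continuous in time and vanishes outside a box $I\times[0,\theta]$ with $I$ finite. For a point process $\Pi$, write $\Pi[h]=\prod_{p\in\Pi}(1+h(p))$.

We use the vague topology and the following standard facts; see \citet{K}. A sequence of point processes is tight if its expected counts in each box are bounded. The values $\E\Pi[h]$ for continuous $h$ give the Laplace functional, and so determine the law of $\Pi$. If point configurations converge and the limit has no point at time $\theta$, then their points in $I\times[0,\theta]$ are eventually equal in number and converge.

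\begin{prop}\label{P:limit}
We have $\Pi_n\cvgd\Pi$, where for each test function $h$, with $L_t=L_{h(\cdot,t)}$,
\begin{equation}\label{E:series}
\E\Pi[h]=\sum_{k\ge0}\ \int_{0<t_1<\dots<t_k<\theta}\rho(L_{t_1}\cdots L_{t_k}\one)\,dt_1\cdots dt_k.
\end{equation}
In particular, the law of $\Pi$ does not depend on $u$ or $(c_n)$. Almost surely the points of $\Pi$ have distinct times. For each $t\ge0$, almost surely no point has time $t$.
\end{prop}

\begin{proof}
Let $m=\lfloor r\theta\rfloor$, which is at most $N/2$ for large $n$. Apply \eqref{E:expand} with $h_j=h(\cdot,j/r)$, so that the left side is $\E\Pi_n[h]$. For fixed $k$, the $k$th term on the right involves a fixed finite set of words. Their coefficients are polynomials in the values of $h$. By Corollary~\ref{C:prefix}(b) and convergence of Riemann sums, this term tends to the $k$th term of \eqref{E:series}. It is also bounded by $\binom mkB_kr^{-k}\le B_k\theta^k/k!$. By dominated convergence, $\E\Pi_n[h]$ tends to the right side of \eqref{E:series}.

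Next let $J\subset\{1,\dots,m\}$ have $\nu\in\{1,2\}$ elements. Write
\[
\prod_{j\in J}1_I(X_j)=\sum_{J'\subset J}(-1)^{|J\setminus J'|}\prod_{j\in J'}\big(1+1_I(X_j)\big).
\]
Apply \eqref{E:expand} to each summand, with $h_j=1_I$ for $j\in J'$ and $h_j=0$ otherwise. The terms with $J\not\subset\{j_1,\dots,j_k\}$ cancel. Hence
\[
\PP(X_j\in I\text{ for all }j\in J)
\le2^\nu\sum_{k\ge\nu}\binom m{k-\nu}B_kr^{-k}
\le\frac{2^\nu}{r^\nu}\sum_{k\ge\nu}\frac{B_k\theta^{k-\nu}}{(k-\nu)!}
\le\frac C{r^\nu},
\]
where $C$ does not depend on $n$ or $J$. The case $\nu=1$ gives tightness. Together with the convergence of $\E\Pi_n[h]$, this shows that $\Pi_n$ has a limit $\Pi$.

Let $V\subset[0,\theta)$ be a relatively open interval of length $\epsilon$. By the last display and the portmanteau theorem, $\Pi$ has at least $\nu$ points in $I\times V$, counted with multiplicity, with probability at most $C\epsilon^\nu$. Taking $\nu=1$ excludes points at a fixed time. Taking $\nu=2$ and covering $[0,\theta)$ by $O(1/\epsilon)$ such intervals excludes equal times. Finally, $\Pi$ almost surely avoids the discontinuities of a test function $h$. So $\E\Pi_n[h]\to\E\Pi[h]$, which proves \eqref{E:series}.
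\end{proof}

\section{Mixing and Regularity of the Limit}\label{S:reg}

We now derive the properties of $\Pi$ from \eqref{E:series}, and then prove Theorem~\ref{T:YT}. Let $\tau$ move point configurations and test functions two columns to the right.

\begin{prop}\label{P:mix}
The process $\Pi$ is stationary and mixing of all orders under $\tau$.
\end{prop}

\begin{proof}
Stationarity follows from \eqref{E:series}, since $L_{\tau h}\tau=\tau L_h$ and $\rho\tau=\rho$.

Fix test functions $h^1,\dots,h^\nu$ that vanish after time $\theta$, and write $L^i_t=L_{h^i(\cdot,t)}$. When the $m_i$ are far apart, $h=\sum_i\tau^{m_i}h^i$ is a test function and $\Pi[h]=\prod_i\Pi[\tau^{m_i}h^i]$. It is supported in a bounded number of columns. By Lemma~\ref{L:count}, we can take the limit $\min_{i\ne j}|m_i-m_j|\to\infty$ in \eqref{E:series} term by term.

Fix $k$. Eventually, letters within distance $k$ of different supports commute. The map $w\mapsto\sum_x(e_xw-we_x)$ satisfies the Leibniz rule, so applying the operators one at a time gives
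\[
L_{t_1}\cdots L_{t_k}\one=\sum_{J_1\sqcup\dots\sqcup J_\nu=\{1,\dots,k\}}\ \prod_{i=1}^\nu\tau^{m_i}\Big(\Big(\prod_{j\in J_i}L^i_{t_j}\Big)\one\Big).
\]
Here the $J_i$ may be empty, and operators are written in increasing order of $j$. By Corollary~\ref{C:prefix}(c), the value of $\rho$ on each summand factors over $i$ in the limit. Up to a null set, a product of ordered simplices of dimensions $k_1,\dots,k_\nu$ with sum $k$ splits into ordered $k$-simplices, one for each partition with $|J_i|=k_i$. So the $k$th term of \eqref{E:series} for $h$ tends to the $k$th term of the Cauchy product of the series for $h^1,\dots,h^\nu$. Therefore
\[
\E\prod_i\Pi[\tau^{m_i}h^i]\to\prod_i\E\Pi[h^i].
\]
These are joint Laplace functionals, so the processes $\tau^{-m_i}\Pi$ converge jointly to independent copies of $\Pi$. Their marginal laws are fixed. We can thus pass to arbitrary Borel sets by approximating indicators in $L^1$ by continuous $[0,1]$-valued functions.
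\end{proof}

Call an odd integer $x$ a \textbf{$t$-cut} if $\Pi$ has no point in $\{x\}\times[0,t]$.

\begin{prop}\label{P:cuts}
Almost surely, for every $t$ the set of $t$-cuts is unbounded above and below.
\end{prop}

\begin{proof}
Let $g(t)$ be the probability that $1$ is a $t$-cut, and let $L=L_{-1_{\{1\}}}$. Taking $h=-1_{\{1\}\times[0,t]}$ in \eqref{E:series} gives
\begin{equation}\label{E:gap}
g(t)=\sum_{k\ge0}\rho(L^k\one)\frac{t^k}{k!}=1-\frac4\pi t+\cdots .
\end{equation}
By Lemma~\ref{L:count}, this series defines an entire function. On $[0,\infty)$ it is non-negative and non-increasing. If it vanished at some $t>0$, it would vanish on $[t,\infty)$ and hence everywhere, contrary to $g(0)=1$. So $g(t)>0$. Proposition~\ref{P:mix} and the ergodic theorem give the claim for all integers $t$, and hence for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:YT}]
Let $F(x,y)$ be the time of the $\lceil y/2\rceil$th point of $\Pi$ in column $x$, or $\infty$ if there is no such point. The same rule applied to $\Pi_n$ gives $G_n/r$. By Proposition~\ref{P:limit}, $G_n/r\cvgd F$ in $[0,\infty]^\HH$, and $F>0$. Stationarity and mixing pass from $\Pi$ to $F$.

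It remains to check that $F$ is finite. As in \citet{ADHV}, we use that hooks only shrink. Fix $z=(x,y)$ and let $M=\lfloor(1-|u|)n/3\rfloor$. Condition on the removals so far, and suppose that $z$ is a corner of the remaining diagram $\lambda$. By \eqref{E:hook}, it is removed next with probability
\[
\frac{f^{\lambda\setminus z}}{f^\lambda}=\frac1{|\lambda|}\prod_{z'}\frac{\hook(z')}{\hook(z')-1},
\]
where $z'$ runs over the squares $(x\pm i,y+i)$ of $T(c,n)$ with $i\ge1$. For large $n$, both rays reach height $M$. A square at height $j$ has hook length at most $2j-1$, so the probability is at least
\[
\frac1N\prod_{j=y+1}^M\Big(\frac{2j-1}{2j-2}\Big)^2\ge\frac1N\prod_{j=y+1}^M\frac j{j-1}=\frac M{yN}.
\]
Thus $z$ remains a corner for an expected number of steps at most $yN/M=O(n)$. It becomes a corner as soon as the squares diagonally below it are gone. Induction on $y$ gives $\E G_n(z)=O(n)$, and Fatou's lemma gives $\E F(z)<\infty$.
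\end{proof}

\section{From Tableaux to Sorting Networks}\label{S:networks}

We first check that the sliding algorithm can be run between cuts. Let $G:\HH\to(0,\infty]$ be non-decreasing, and let $a<b$ be odd integers with $G(a,1),G(b,1)>t$. Then all entries in columns $a$ and $b$ exceed $t$. The \textbf{truncation} $G^{a,b,t}$ keeps the entries that are at most $t$ and lie between these columns, and replaces all others by $\infty$. It is again non-decreasing.

\begin{lemma}\label{L:local}
If $G$ is a partial tableau, then the output of $G^{a,b,t}$ is the part of the output of $G$ that lies in $[a,b]\times[0,t]$.
\end{lemma}

\begin{proof}
Call an entry small if it is at most $t$. In each round, the hole visits squares whose entries at the start of the round are increasing. So the squares with small entries form an initial segment of its path. This segment is determined by the small entries, and small entries move only within it. It cannot meet or cross columns $a$ and $b$, and these columns stay free of small entries. Hence a round with output in $[a,b]\times[0,t]$ acts on the truncation as a round of the algorithm. Any other round leaves the truncation unchanged.
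\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Construction.} The function $F$ is non-decreasing, as a limit of such functions. If $a<b$ are $t$-cuts, then $F^{a,b,t}$ is a partial tableau by Proposition~\ref{P:limit}. Define the output of $F$ in $[a,b]\times[0,t]$ to be that of $F^{a,b,t}$. By Proposition~\ref{P:cuts}, every bounded set lies in such a box. The definitions for two boxes agree, by Lemma~\ref{L:local} applied in a box containing both.

Start from the identity permutation of $\Z$. For each output point $(2i+1,s)$, exchange the particles at positions $i$ and $i+1$ at time $s$. Let $U(x,s)$ be the label at position $x$ at time $s$. If $a<b$ are $t$-cuts, then up to time $t$ the block $\{i:a<2i<b\}$ undergoes finitely many swaps, at distinct positive times, and no particle enters or leaves it. So $U$ is a swap function. It is a measurable function of $\Pi$ that commutes with $\tau$. Its law is therefore independent of $u$, and it is stationary and mixing of all orders by Proposition~\ref{P:mix}.

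\medskip
\emph{Convergence.} Take $c_n=n+1-2k_n$. Then $c_n/n\to-u$, which gives the same value of $r$. In Theorem~\ref{T:EG}, column $2i+1$ now corresponds to $\pi_{k_n+i}$. So we may realize $U_n$ by applying the rule above to the output of $G_n/r$.

By Skorokhod's representation theorem, assume that $\Pi_n\to\Pi$ almost surely. Fix a positive integer $t$, so that almost surely $\Pi$ has no point at time $t$, and take $t$-cuts $a<b$. For large $n$, the process $\Pi_n$ also has no point in $\{a,b\}\times[0,t]$. Moreover, the finite entries of $(G_n/r)^{a,b,t}$ occupy the same squares as those of $F^{a,b,t}$, and converge to them. The limiting entries are distinct, so eventually the two sets of entries have the same relative order.

By Lemma~\ref{L:local}, $U_n$ and $U$ then perform the same sequence of swaps in the block up to time $t$, and the swap times converge. A piecewise linear time change tending to the identity matches all position paths and trajectories in the block. Since $t$ and the block can be taken arbitrarily large, $U_n\to U$ almost surely.

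\medskip
\emph{Increments.} We use the rotation of \citet{AHRV}. Since $\pi_i\,\rev_n\,\pi_{n-i}=\rev_n$, the map $(i_1,\dots,i_N)\mapsto(i_2,\dots,i_N,n-i_1)$ permutes the sorting networks. Hence $(i_{m+1},\dots,i_N)$ has the same law as $(i_1,\dots,i_{N-m})$. Fix $s\ge0$, and let $m=\lfloor rs\rfloor$ and $s_n=m/r$. Then
\[
t\mapsto U_n(\cdot,s_n)^{-1}U_n(\cdot,s_n+t)
\]
has the same law as $U_n$ up to time $(N-m)/r$, which tends to infinity. Almost surely $U$ has no swap at time $s$. The matching of swaps above shows that this process converges to $t\mapsto U(\cdot,s)^{-1}U(\cdot,s+t)$, which therefore has the law of $U$.
\end{proof}

We also recover the swap rate found by \citet{ADHV}, by a short version of their argument.

\begin{corollary}
Let $S_n(t)$ and $S(t)$ count the swaps between positions $x$ and $x+1$ up to time $t$ in $U_n$ and $U$. Then $\E S_n(t)\to\E S(t)=4t/\pi$.
\end{corollary}

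\begin{proof}
By the rotation, every swap has the law of the first. So for large $n$, $\E S_n(t)=\lfloor rt\rfloor\phi_n(e_{2x+1})$, and this tends to $4t/\pi$. Fatou's lemma gives $\E S(t)\le4t/\pi$. An entry in the bottom row stays in place until it is output, so $\PP(S(t)\ge1)\ge1-g(t)$. Stationarity of increments and \eqref{E:gap} now give
\[
\E S(t)=m\,\E S(t/m)\ge m\big(1-g(t/m)\big)\to4t/\pi\qquad\text{as }m\to\infty.\qedhere
\]
\end{proof}

\end{document}
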